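\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title{Exact and quantitative colorful Helly-type results for cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

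\begin{document}

\begin{abstract}
Consider $2d-k+1$ homogeneous systems of linear inequalities (colors) in $\R^d$ in which every rainbow subsystem has $k$ linearly independent solutions. Ivanov showed that one of the colors has $k$ linearly independent solutions. We prove that, in fact, either two colors have $d$ linearly independent common solutions, or $2j+1$ colors have $d-j$ such solutions for some $1\le j\le d-k$. For any number of colors, we determine exactly what can be concluded about these dimensions.

We also prove a quantitative version with polynomial loss. If every rainbow intersection from $2d-k+1$ finite families of convex sets contains a $k$-dimensional unit ball, then the intersection of one family contains a $k$-dimensional ball of radius $1/(d(d+1)(d-k+1))$. The number of colors is optimal. For $k=1$, the previous bound was $d^{-O(d)}$.
\end{abstract}

\maketitle

\section{Introduction}

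Helly's theorem has a version that controls the size of the intersection, due to Katchalski \cite{Kat}. Write $[n]=\{1,\dots,n\}$ and $m(k,d)=\max\{d+1,2(d-k+1)\}$.

\begin{prp}[Katchalski]\label{prp:Kat}
Let $k\in[d]$. The intersection of a finite family of convex sets in $\R^d$ has dimension at least $k$ provided that this is true for all its subfamilies of size at most $m(k,d)$.
\end{prp}

B\'ar\'any \cite{Bar24} showed that the same number governs the property of containing a $k$-dimensional cone. The two results meet in the case of homogeneous linear inequalities. For a finite set $A\subset\R^d$, put
\[
S(A)=\{x\in\R^d:\ \ip{a}{x}\le 0\ \text{ for all } a\in A\}.
\]
Then $\dim S(A)$ is the largest number of linearly independent solutions of the system defined by $A$.

Given several sets, called colors, a \emph{rainbow sub-selection} takes at most one element from each, and a \emph{rainbow selection} takes exactly one. In the spirit of the colorful Helly theorem of Lov\'asz (see \cite{Bar82}), Ivanov \cite{Iv24} proved the following.

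\begin{prp}[Ivanov]\label{prp:Iv}
Let $k\in[d-1]$, and let $\A_1,\dots,\A_{2d-k+1}$ be finite subsets of $\R^d\setminus\{0\}$. If $\dim S(R)\ge k$ for every rainbow sub-selection $R$ of size at most $m(k,d)$, then $\dim S(\A_i)\ge k$ for some $i$.
\end{prp}

He later extended it to convex sets whose intersections contain $k$-dimensional cones \cite{Iv26a}. Neither $m(k,d)$ nor $2d-k+1$ can be lowered. The conclusion, however, can be improved in two ways: it holds for more colors and in higher dimension, and it has a quantitative form.

Our first main result is the following. Write $\A_J=\bigcup_{i\in J}\A_i$ and
\[
\beta(\ell)=\min\{2\ell-k,\ 2d-k-1\}.
\]

\begin{thm}\label{thm:main}
Let $k\in[d]$ and $N\ge 2d-k+1$, and let $\A_1,\dots,\A_N$ be non-empty finite subsets of $\R^d\setminus\{0\}$. Assume that $\dim S(R)\ge k$ for every rainbow sub-selection $R$ of size at most $m(k,d)$. Then there are $\ell\in\{k,\dots,d\}$ and $J\subset[N]$ such that
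\[
\dim S(\A_J)\ge \ell\qquad\text{and}\qquad |J|\ge N-\beta(\ell).
\]
\end{thm}

Thus, under the very assumptions of Proposition~\ref{prp:Iv} (with non-empty colors), two colors have $d$ independent common solutions, or three have $d-1$, or five have $d-2$, and so on, down to $2(d-k)+1$ colors with $k$ independent common solutions.

The case $k=d$ is the very colorful Carath\'eodory theorem \cite{ABBFM,HPT}. The case $k=1$ strengthens the colorful Steinitz theorem (see \cite{BQ}), in which each of $2d$ sets is assumed to span $\R^d$ positively. We find that $2d$ non-empty finite sets of nonzero vectors have a positively spanning rainbow selection as soon as any two of them together have the origin in their convex hull, and any $2j+1$ of them together have a $(j+1)$-dimensional subspace in their positive hull, $j\in[d-1]$.

Theorem~\ref{thm:main} says all that can be said about the numbers $\dim S(\A_J)$, in the following sense.

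\begin{thm}\label{thm:iff}
Let $k\in[d]$ and $N\ge1$. Let $\delta$ be a non-increasing function from the non-empty subsets of $[N]$ to $\{0,\dots,d\}$. The following are equivalent.
\begin{enumerate}
\item Whenever non-empty finite sets $\A_1,\dots,\A_N\subset\R^d\setminus\{0\}$ satisfy $\dim S(\A_J)\le\delta(J)$ for all non-empty $J$, some rainbow sub-selection $R$ has $\dim S(R)<k$.
\item $N\ge 2d-k+1$, and $|J|<N-\beta(\delta(J))$ for every $J$ with $\delta(J)\ge k$.
\end{enumerate}
\end{thm}

Our second main result is quantitative. A cone has dimension at least $k$ if and only if it contains $k$-dimensional Euclidean balls of some, and then of every, radius. Hence, together with Proposition~\ref{prp:Kat}, the next theorem also implies Proposition~\ref{prp:Iv}.

\begin{thm}\label{thm:balls}
Let $k\in[d]$, and let $\F_1,\dots,\F_{2d-k+1}$ be non-empty finite families of convex sets in $\R^d$. Assume that the intersection of every rainbow selection contains a $k$-dimensional ball of radius $1$. Then the intersection of some $\F_i$ contains a $k$-dimensional ball of radius
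\[
\frac{1}{d(d+1)(d-k+1)}.
\]
\end{thm}

The number $2d-k+1$ is optimal here even if all the families coincide (Lemma~\ref{lem:pyramid}). This accounts for the gap, pointed out in \cite{Iv24}, between the number of colors and $m(k,d)$: the former is the monochromatic Helly number of the quantitative problem.

For $k=1$, Theorem~\ref{thm:balls} is a colorful Helly theorem for the diameter with $2d$ colors. It replaces the bound $1/(2d^2(2d)^{2d})$ of Ivanov and Nasz\'odi \cite{IN} by $1/(d^2(d+1))$. We know of no earlier result for $1<k<d$. We do not obtain the optimal radius. For $k=d$, Lov\'asz's theorem gives radius $1$. For $k=1$ and a single family, $1/(2d^2)$ is proved in \cite{AAK}, and the order $d^{-1/2}$ is conjectured in \cite{BKP}.

The same proof applies to volume. Let $B^d$ be the Euclidean unit ball.

\begin{thm}\label{thm:volume}
Let $\F_1,\dots,\F_{2d}$ be non-empty finite families of convex sets in $\R^d$. If the intersection of every rainbow selection has volume at least $1$, then the intersection of some $\F_i$ has volume at least $(e^2(d+1))^{-d}\vol B^d$.
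\end{thm}

This bound has the form $(Cd)^{-3d/2}$, as does the monochromatic bound of Brazitikos \cite{Bra}. The previous colorful bound was $d^{-O(d^2)}$ \cite{Iv26b}.

Finally, Theorem~\ref{thm:main} has two sharp nonhomogeneous counterparts. The first is a colorful Katchalski theorem, and the second strengthens the cone theorem of \cite{Iv26a}. Cones may have any apex.

\begin{thm}\label{thm:nonhom}
Let $k\in[d]$, and let $\F_1,\dots,\F_N$ be non-empty finite families of convex sets in $\R^d$. For $I\subset[N]$, let $C_I$ be the intersection of all members of the families $\F_i$, $i\notin I$, with $C_{[N]}=\R^d$.
\begin{enumerate}
\item If the intersection of every rainbow selection has dimension at least $k$, then there is $I$ with $\dim C_I\ge k$ and $|I|\le 2\dim C_I-k$.
\item If the intersection of every rainbow selection contains a $k$-dimensional cone, then there are $I$ and $\ell\ge k$ such that $C_I$ contains an $\ell$-dimensional cone and $|I|\le \dim C_I+\ell-k$.
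\end{enumerate}
\end{thm}

By the theorems of Katchalski and B\'ar\'any, these assumptions need only be tested on rainbow sub-selections of size at most $m(k,d)$.

We rely on several ideas from earlier work. Passing to pairs of points whose difference satisfies $k$ linear conditions is the idea behind the cone theorem in \cite{Iv26a}. The saving of one more color in Theorem~\ref{thm:main} is akin to the ``escape'' argument of that paper and to Holmsen's theorem \cite{Hol}. The determinant-weighted count of rainbow cones, its use with the heights of halfspaces, and the splitting of the colors into two groups come from \cite{Iv26b}. The bounds there are obtained by pigeonholing over all rainbow bases. We avoid this loss by averaging the rainbow cones into a single sublinear function and by choosing the splitting extremally.

Section~\ref{sec:prelim} fixes the notation and contains the topological lemmas. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Section~\ref{sec:quant}, which is independent of these two, contains the proofs of Theorems~\ref{thm:balls} and~\ref{thm:volume}. The examples and the proof of Theorem~\ref{thm:iff} are in Section~\ref{sec:opt}, and Theorem~\ref{thm:nonhom} is proved in Section~\ref{sec:nonhom}.

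\section{Notation, general properties of rainbow complexes}\label{sec:prelim}

\subsection{Notation}
We write $\pos$, $\Lin$ and $\aff$ for the positive, linear and affine hulls. The empty set has dimension $-1$, and the intersection of an empty family is the ambient space.

Let $V$ be the disjoint union of the colors. For $U\subset V$, let $\rk U$ be the number of colors that meet $U$, and let $M[U]$ be the simplicial complex of rainbow subsets of $U$. Put $M=M[V]$. The \emph{support} of a point of $M$ is the vertex set of the smallest simplex containing it. The complex $M[U]$ is a join of $\rk U$ non-empty discrete sets, so it is $(\rk U-2)$-connected \cite{Bj}. Consequently, a continuous map from the boundary of a polytope of dimension less than $\rk U$ to $M[U]$ extends to the whole polytope.

\subsection{A generic flat}
\begin{lem}\label{lem:generic}
For every finite family $\mathcal W$ of linear subspaces of $\R^d$, there are a linear surjection $\pi\colon\R^d\to\R^k$ and $q\in\R^k$ such that every $W\in\mathcal W$ satisfies $\pi(W)=\R^k$ if $\dim W\ge k$, and $q\notin\pi(W)$ otherwise.
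\end{lem}
\begin{proof}
A generic $\pi$ has the largest possible rank on $\R^d$ and on each $W$. Take $q$ outside the finitely many proper subspaces of the form $\pi(W)$.
\end{proof}

We always write $Z=\pi^{-1}(q)$. Then $\dim Z=d-k$, and for $W\in\mathcal W$ the set $W\cap Z$ is empty if $\dim W<k$ and has dimension $\dim W-k$ otherwise.

\subsection{Maps to the rainbow complex}
\begin{lem}\label{lem:coincidence}
Let $K_v$, $v\in V$, be convex sets in a Euclidean space, and let $P$ be a full-dimensional polytope containing a point $p_R\in\bigcap_{v\in R}K_v$ for every non-empty rainbow set $R$. Let $f\colon P\to M$ and $\phi\colon P\to P$ be continuous, with $\phi$ the identity on $\partial P$. Then there are $p\in P$ and $v$ in the support of $f(p)$ such that $\phi(p)\in K_v$.
\end{lem}
\begin{proof}
Define $g\colon M\to P$ by sending the barycenter of $R$ to $p_R$ and extending affinely over the barycentric subdivision. If $y$ is in the relative interior of the simplex corresponding to a chain $R_0\subset\dots\subset R_j$, then $R_j$ is the support of $y$, and $g(y)\in K_v$ for $v\in R_0$. So it suffices to find $p$ with $\phi(p)=g(f(p))$.

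Let $\Pi$ be the nearest-point projection onto $P$. By Brouwer's theorem, the map $p\mapsto\Pi\bigl(p-\phi(p)+g(f(p))\bigr)$ has a fixed point $p$. If $p$ is interior, then $p=p-\phi(p)+g(f(p))$. If $p\in\partial P$, then $\phi(p)=p=\Pi(g(f(p)))=g(f(p))$. In both cases we are done.
\end{proof}

The map $f$ will be built as follows. Suppose that every $K_v$ is a polyhedron, and cut $P$ into closed cells by all the hyperplanes defining these polyhedra. For a cell $c$ of any dimension, put
\[
U(c)=\{v\in V:\ c\not\subset K_v\}.
\]
If $v\in U(c)$, then $K_v$ misses the relative interior of $c$. Also, $U(c')\subset U(c)$ for every face $c'$ of $c$. Induction over the skeleta therefore gives:
\begin{equation}\label{eq:carrier}
\parbox{0.85\textwidth}{If $\rk U(c)>\dim c$ for all cells of dimension at most $j$, then there is a continuous map $f$ from the $j$-skeleton to $M$ with $f(c)\subset M[U(c)]$ for all these cells.}
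\end{equation}

The next lemma is essentially known. It is implicit in the work of Kalai and Meshulam \cite{KM}; see \cite[Lemma~5.2]{KL} and Rao's dimensional colorful Helly theorem \cite{Rao}.

\begin{lem}\label{lem:KM}
Let $K_v$, $v\in V$, be convex sets in a Euclidean space such that every rainbow subfamily has a common point. Then $\dim\bigcap_{v\in G}K_v\ge\rk(V\setminus G)$ for some $G\subset V$.
\end{lem}
\begin{proof}
Choose the points $p_R$ and a full-dimensional polytope $P$ containing them, and shrink $K_v$ to $\conv\{p_R: v\in R\}$. If $\rk U(c)>\dim c$ for every cell, then the map from \eqref{eq:carrier} contradicts Lemma~\ref{lem:coincidence} with $\phi$ the identity. Hence $\rk U(c)\le\dim c$ for some cell $c$, and we take $G=V\setminus U(c)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

By Proposition~\ref{prp:Kat}, $\dim S(R)\ge k$ for all rainbow sets $R$. Let $a_v$ be the vector corresponding to $v\in V$. Suppose that the theorem fails. The colors that do not meet $V\setminus G$ are contained in $G$, so
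\begin{equation}\label{eq:fail}
\rk(V\setminus G)>\beta(\dim S(G))\qquad\text{for all $G\subset V$ with }\dim S(G)\ge k.
\end{equation}

\subsection{The lift}
Apply Lemma~\ref{lem:generic} to the subspaces $W_G=S(G)-S(G)$, $G\subset V$, and $a_v^\perp$, $v\in V$. In particular, no $a_v$ vanishes identically on $Z$. In the space $\R^d\times Z$ of dimension $n=2d-k$, consider the polyhedra
\[
K_v=\{(x,z):\ \ip{a_v}{x}+|\ip{a_v}{z}|\le0\}.
\]
A point $(x,z)$ belongs to $K_G=\bigcap_{v\in G}K_v$ if and only if $x\pm z\in S(G)$. In that case $x\in W_G$ and $z\in W_G\cap Z$. Therefore,
\begin{equation}\label{eq:lift}
K_G\ne\emptyset\quad\Longrightarrow\quad \dim S(G)\ge k\ \text{ and }\ \dim K_G\le 2\dim S(G)-k.
\end{equation}
Conversely, if $\dim S(G)\ge k$, then there are $y,y'\in S(G)$ with $y-y'\in Z$, and $(y+y',y-y')\in K_G$. So we can choose a point $p_R\in K_R$ for every rainbow set $R$.

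Let $P$ be an $n$-dimensional polytope containing these points which is the product of a cube in $\R^d$ centered at the origin and a polytope in $Z$. Cut it by the hyperplanes $\ip{a_v}{x\pm z}=0$, and let $X$ be the $(n-1)$-skeleton. For a cell $c\subset X$, put $G=V\setminus U(c)$. Then $c\subset K_G$, and \eqref{eq:lift} and \eqref{eq:fail} give
\[
\dim c\le\min\{2\dim S(G)-k,\ n-1\}=\beta(\dim S(G))<\rk U(c).
\]
Thus \eqref{eq:carrier} provides a map $f\colon X\to M$.

\subsection{The full-dimensional cells}
In the interior of each $n$-dimensional cell $c$, choose a closed ball $B_c$ on which $\ip{a_v}{z}\ne0$ for all $v\in V$. Extend $f$ to $c\setminus\operatorname{int}B_c$ by composing it with the radial projection from the center of $B_c$ onto $\partial c$. The values of this extension lie in $M[U(c)]$. Since $\rk V=N>n$, we can extend $f$ further over $B_c$, as a map to $M$. Now $f$ is defined on $P$.

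Let $B$ be the union of the balls $B_c$, and for $p=(x,z)\in P$ put
\[
t(p)=\frac{\dist(p,B)}{\dist(p,B)+\dist(p,X)},\qquad \phi(p)=(t(p)x,\,z).
\]
The map $\phi\colon P\to P$ is continuous, and it is the identity on $X\supset\partial P$.

Let $v$ be in the support of $f(p)$. If $p\in B$, then $\phi(p)=(0,z)\notin K_v$, because $\ip{a_v}{z}\neq0$. If $p\notin B$, then $t=t(p)\in(0,1]$, and $v\in U(c)$ for the cell $c$ containing $p$ in its relative interior. Hence $p\notin K_v$, and
\[
\ip{a_v}{tx}+|\ip{a_v}{z}|\ \ge\ t\bigl(\ip{a_v}{x}+|\ip{a_v}{z}|\bigr)>0.
\]
Again $\phi(p)\notin K_v$. This contradicts Lemma~\ref{lem:coincidence} and proves Theorem~\ref{thm:main}.\qed

\begin{rem}
The independence complex of any matroid has the connectivity property used above \cite{Bj}. So the proof works for the independent sets of any matroid on $V$ of rank at least $2d-k+1$, and gives $G\subset V$ with $\dim S(G)\ge k$ and $\rk(V\setminus G)\le\beta(\dim S(G))$.
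\end{rem}

\section{Proofs of Theorem~\ref{thm:balls} and Theorem~\ref{thm:volume}}\label{sec:quant}

\subsection{Averaging rainbow cones}
A \emph{balanced system} consists of independent random pairs $(a_i,b_i)\in\R^d\times\R$, $i\in[N]$, $N>d$, each taking finitely many values, such that
\[
\E a_i=0,\qquad \E b_i=1,
\]
and any $d$ of the vectors $a_i$ with distinct indices are linearly independent in every outcome. We put $H_i=\{x:\ip{a_i}{x}\le b_i\}$. For $I\subset[N]$ with $|I|\le d$, let $a_I=\{a_i:i\in I\}$, and let $\Delta_I$ be the $|I|$-dimensional volume of the parallelotope spanned by $a_I$, with $\Delta_\emptyset=1$. We abbreviate $I\setminus\{i\}$ to $I-i$ and $I\cup\{j\}$ to $I+j$.

Fix $J\subset[N]$ with $|J|=d$. The finitely many hyperplanes that occur as $\Lin a_{J-j}$, $j\in J$, cut $\R^d$ into open chambers. For $u$ in a chamber, put
\[
D_J(u)=\E\bigl[\Delta_J\,\mathbf 1_{\{u\in\pos a_J\}}\bigr].
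\]
Part (1) of the following lemma is the balanced conic covering lemma of \cite{Iv26b}.

\begin{lem}\label{lem:average}
For a balanced system and $|J|=d$, the following hold.
\begin{enumerate}
\item $D_J(u)$ equals the same number $D(J)>0$ in all chambers.
\item There is a sublinear function $h\colon\R^d\to\R$ with two properties. For every $u\in\R^d$, there is an outcome of $(a_j,b_j)_{j\in J}$ for which $\ip{u}{x}\le h(u)$ on $\bigcap_{j\in J}H_j$. For every $i\notin J$,
\begin{equation}\label{eq:mean}
\E\,h(-a_i)=\sum_{j\in J}\frac{D(J-j+i)}{D(J)}.
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
Let $v_J$ be the random point defined by $\ip{a_j}{v_J}=b_j$, $j\in J$. Both $D_J(u)$ and the vector
\[
g(u)=\E\bigl[\Delta_J\,\mathbf 1_{\{u\in\pos a_J\}}\,v_J\bigr]
\]
are constant on each chamber. Consider adjacent chambers $C^-$ and $C^+$, and let $\nu$ be the unit normal of their common wall that points into $C^+$. Take a point $z$ of this wall lying on no other hyperplane of the arrangement.

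If the cone $\pos a_J$ contains exactly one of $C^\pm$, then $z$ is in the relative interior of exactly one of its facets $\pos a_{J-j}$, and this facet spans $\nu^\perp$. Group such outcomes by $j$ and by the values of $(a_l,b_l)$, $l\in J-j$. In each group, $(a_j,b_j)$ runs over all its values. The cone contains $C^+$ if $\ip{a_j}{\nu}>0$ and $C^-$ if $\ip{a_j}{\nu}<0$, and $\Delta_J=\Delta_{J-j}|\ip{a_j}{\nu}|$. So the group contributes
\[
\omega\,\E\ip{a_j}{\nu}\qquad\text{and}\qquad \omega\,\E\bigl[\ip{a_j}{\nu}v_J\bigr]
\]
to $D_J(C^+)-D_J(C^-)$ and to $g(C^+)-g(C^-)$, respectively. Here $\omega>0$, and the expectations are over $(a_j,b_j)$ only.

The first contribution is zero. Thus $D_J$ is constant, and it is positive because each cone $\pos a_J$ contains a chamber. This proves (1).

For the second contribution, write $v_J=p+s\nu$ with $p\in\nu^\perp$. The point $p$ is determined by the equations $\ip{a_l}{p}=b_l$, $l\in J-j$, so it does not depend on $(a_j,b_j)$. Since $s\ip{a_j}{\nu}=b_j-\ip{a_j}{p}$,
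\[
\E\bigl[\ip{a_j}{\nu}v_J\bigr]=\E\ip{a_j}{\nu}\,p+\E\bigl[b_j-\ip{a_j}{p}\bigr]\,\nu=\nu.
\]
Hence $g(C^+)-g(C^-)$ is a non-negative multiple of $\nu$.

Let $u$ lie in a chamber $C$. Move to $u$ along a segment from a generic point of another chamber $C'$. At each wall that we cross, $g$ changes by a non-negative multiple of a normal $\nu$ with $\ip{u}{\nu}>0$. Therefore $\ip{u}{g(C')}\le\ip{u}{g(C)}$. It follows that the sublinear function
\[
h(u)=\max_{C'}\frac{\ip{u}{g(C')}}{D(J)}
\]
equals $\ip{u}{g(C)}/D(J)$ on the closure of $C$. For $u$ in this closure, $h(u)$ is thus a weighted average of $\ip{u}{v_J}$ over the outcomes with $C\subset\pos a_J$. One of these outcomes has $\ip{u}{v_J}\le h(u)$. Since $u\in\pos a_J$, the maximum of $\ip{u}{x}$ over $\bigcap_{j\in J}H_j$ is $\ip{u}{v_J}$. This proves the first property.

Now let $i\notin J$. The vectors $a_{J+i}$ have a unique linear dependence up to scaling, and all its coefficients are nonzero. Let $\mathcal E$ be the event that they have the same sign. Then
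\[
\mathcal E=\{-a_i\in\pos a_J\}=\{-a_j\in\pos a_{J-j+i}\}\qquad\text{for every }j\in J.
\]
On $\mathcal E$, Cramer's rule gives $-\Delta_Ja_i=\sum_{j\in J}\Delta_{J-j+i}\,a_j$. As $-a_i$ always lies in a chamber,
\[
D(J)\,\E\,h(-a_i)=\E\bigl[\mathbf 1_{\mathcal E}\,\Delta_J\ip{-a_i}{v_J}\bigr]=\sum_{j\in J}\E\bigl[\mathbf 1_{\mathcal E}\,\Delta_{J-j+i}\,b_j\bigr].
\]
Condition the $j$th term on $(a_j,b_j)$ and apply (1) to $J-j+i$ with $u=-a_j$. The term equals $D(J-j+i)\,\E b_j=D(J-j+i)$, which proves \eqref{eq:mean}.
\end{proof}

\subsection{From convex sets to a balanced system}\label{sub:reduction}
Suppose that we have a counterexample to Theorem~\ref{thm:balls} or Theorem~\ref{thm:volume}. Call a set \emph{small} if it contains no ball of the required dimension and radius, respectively, if its volume is below the required bound. Thus all monochromatic intersections are small. We make four reductions.

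First, choose in each rainbow intersection a $k$-dimensional unit ball, respectively, a convex body of volume at least $1/2$. Replace every set by the convex hull of the bodies chosen for the selections containing it. The sets are now non-empty and compact.

Second, we make all monochromatic intersections non-empty. If $\bigcap\F_i=\emptyset$, let $C$ be the intersection of a maximal intersecting subfamily of $\F_i$. Let $F_0\in\F_i$ be disjoint from $C$, and let $p$ be a point of $C$ nearest to $F_0$. Then $\conv(F_0\cup\{p\})\cap C=\{p\}$. Replace each $F\in\F_i$ by $\conv(F\cup\{p\})$. The rainbow intersections can only grow, and $\bigcap\F_i$ becomes the small set $\{p\}$.

Third, by compactness, there is $\eta>0$ for which all the convex bodies $K_i=\bigcap_{F\in\F_i}(F+\eta B^d)$ are small. Let $c_i+A_iB^d$, with $A_i$ positive definite, be the ellipsoid of maximal volume in $K_i$. By John's theorem (see \cite{Ball}), there is a random unit vector $\theta_i$ with finitely many values such that
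\[
c_i+A_i\theta_i\in\partial K_i,\qquad \E\theta_i=0,\qquad \E\,\theta_i\otimes\theta_i=\frac1d\,\mathrm{Id}.
\]
Take the $\theta_i$ independent, and put $a_i=A_i^{-1}\theta_i$ and $b_i=1+\ip{a_i}{c_i}$. Then $\E a_i=0$ and $\E b_i=1$. The point $c_i+A_i\theta_i$ lies on the boundary of some $F+\eta B^d$, $F\in\F_i$. This set contains the ellipsoid, so it is contained in the tangent halfspace $H_i$. In particular,
\begin{equation}\label{eq:contain}
\text{in every outcome, the interior of $H_i$ contains a member of $\F_i$.}
\end{equation}

Fourth, replace $a_i$ by $T_ia_i$, where $T_1,\dots,T_N$ are generic linear maps as close to the identity as we wish, and keep $b_i$. The expectations and \eqref{eq:contain} are preserved, and we obtain a balanced system.

\subsection{Balls}
\begin{proof}[Proof of Theorem~\ref{thm:balls}]
Put $r=d-k+1$, so that $N=d+r$, and put $\varepsilon=1/(d(d+1)r)$. Suppose that the theorem fails, and use the construction above. Since $K_i$ is small, the $r$ smallest eigenvalues of each $A_i$ are at most some number $\alpha<\varepsilon$.

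Let $L$ be a subspace of dimension $r-1$. There is a unit vector $w\perp L$ in the span of the corresponding $r$ eigenvectors of $A_i$. With $y=A_i^{-1}w$, we have
\[
\E\dist(A_i^{-1}\theta_i,L)\ge\E|\ip{\theta_i}{y}|\ge\frac{\E\ip{\theta_i}{y}^2}{|y|}=\frac{|y|}{d}\ge\frac1{d\alpha}>r(d+1).
\]
So, if the $T_i$ are close enough to the identity, there is $\rho>r(d+1)$ with $\E\dist(a_i,L)\ge\rho$ for all $i$ and $L$. Writing $\Gamma(I)=\E\Delta_I$, we get by independence
\begin{equation}\label{eq:grow}
\Gamma(I'+j)\ge\rho\,\Gamma(I')\qquad\text{whenever }|I'|=r-1\text{ and }j\notin I'.
\end{equation}

Choose a partition $[N]=I\cup J$ with $|I|=r$ and $|J|=d$ that maximizes $\Gamma(I)D(J)$. Let $h$ be the function that Lemma~\ref{lem:average} gives for $J$.

Fix an outcome of $(a_i,b_i)_{i\in I}$. Let $a_i^*$, $i\in I$, be the basis of $\Lin a_I$ dual to $a_I$; then $|a_i^*|=\Delta_{I-i}/\Delta_I$. Put $u=-\sum_{i\in I}|a_i^*|a_i$, and choose the outcome on $J$ so that $\ip{u}{\cdot}\le h(u)$ on $\bigcap_{j\in J}H_j$.

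By \eqref{eq:contain}, the polyhedron $\bigcap_{i\in[N]}H_i$ contains a $k$-dimensional unit ball, centered at $x$, say. Since $k+r>d$, there is a unit vector $w\in\Lin a_I$ such that $x\pm w$ lie in this ball. Then $|\ip{a_i}{w}|\le b_i-\ip{a_i}{x}$ and $w=\sum_{i\in I}\ip{a_i}{w}a_i^*$. By the sublinearity of $h$,
\[
1\le\sum_{i\in I}|a_i^*|\bigl(b_i-\ip{a_i}{x}\bigr)=\sum_{i\in I}|a_i^*|b_i+\ip{u}{x}\le\sum_{i\in I}|a_i^*|\bigl(b_i+h(-a_i)\bigr).
\]
Thus, in every outcome,
\[
\Delta_I\le\sum_{i\in I}\Delta_{I-i}\bigl(b_i+h(-a_i)\bigr).
\]
The two factors of each term are independent. Take expectations and use \eqref{eq:mean}, then \eqref{eq:grow}, and then the choice of the partition:
\begin{align*}
\Gamma(I)D(J)&\le\sum_{i\in I}\Gamma(I-i)\Bigl(D(J)+\sum_{j\in J}D(J-j+i)\Bigr)\\
&\le\frac1\rho\sum_{i\in I}\Bigl(\Gamma(I)D(J)+\sum_{j\in J}\Gamma(I-i+j)D(J-j+i)\Bigr)
\le\frac{r(d+1)}{\rho}\,\Gamma(I)D(J).
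\end{align*}
This is impossible, since $\Gamma(I)D(J)>0$ and $\rho>r(d+1)$.
\end{proof}

\subsection{Volume}
\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Put $\gamma=(e^2(d+1))^{-d}$. Suppose that the theorem fails, and use the construction of Subsection~\ref{sub:reduction}. Then $\det A_i<\gamma$, and we may assume that $|\det(T_iA_i^{-1})|>1/\gamma$.

Choose a $d$-element set $J$ maximizing $D(J)$, let $h$ be the corresponding function, and put $I=[2d]\setminus J$. For $i\in I$, let $t_i=b_i+h(-a_i)$. By \eqref{eq:mean}, $\E t_i\le d+1$. Moreover, $t_i>0$. Indeed, by Lemma~\ref{lem:average} with $u=-a_i$ and by \eqref{eq:contain}, some point $x$ satisfies $-h(-a_i)\le\ip{a_i}{x}<b_i$.

Fix an outcome on $I$, and choose the outcome on $J$ for $u=-\sum_{i\in I}a_i/t_i$. On $\bigcap_{i\in[2d]}H_i$, the functions $s_i(x)=(b_i-\ip{a_i}{x})/t_i$, $i\in I$, are non-negative, and their sum is at most $\sum_{i\in I} b_i/t_i+h(u)\le d$. These inequalities define a simplex of volume $\frac{d^d}{d!}\prod_{i\in I}t_i/\Delta_I$, which must be at least $1/2$. Multiplying by $\Delta_I$ and taking expectations, we get
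\begin{equation}\label{eq:upper}
\E\Delta_I\le2\,\frac{d^d}{d!}\,(d+1)^d.
\end{equation}

On the other hand, $\E\Delta_I$ is $d!/2^d$ times the mixed volume of the zonotopes with support functions $\E|\ip{a_i}{\cdot}|$, $i\in I$. By the Alexandrov--Fenchel inequality, a mixed volume is at least the geometric mean of the volumes \cite[Sections~5.3 and~7.4]{Sch}. So $\E\Delta_I$ is at least the geometric mean of the numbers $\E|\det(a_i^1,\dots,a_i^d)|$, where superscripts denote independent copies. Since the $\theta_i$ are unit vectors,
\[
\E|\det(\theta_i^1,\dots,\theta_i^d)|\ge\E\det(\theta_i^1,\dots,\theta_i^d)^2=d!\det(\E\,\theta_i\otimes\theta_i)=\frac{d!}{d^d}.
\]
Hence $\E\Delta_I>d!/(d^d\gamma)$. Together with \eqref{eq:upper}, this yields $1<2\bigl(d^d/(e^d\,d!)\bigr)^2\le 2/e^2$, a contradiction.
\end{proof}

\section{Optimality of the bounds}\label{sec:opt}

Let $T=\{\tau_0,\dots,\tau_\ell\}$ be the vertex set of a regular simplex in $\R^\ell$ centered at the origin. Within $\R^\ell$, we have $S(T)=S(-T)=\{0\}$. Our examples use copies of $T$ and $-T$ as colors; compare the extremal configurations for the colorful Steinitz theorem in \cite{BQ}.

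\begin{lem}\label{lem:simplex}
Let $k\in[\ell]$ and $P,Q\subset T$, with $|P|\le\ell$ and $|Q|\le\ell-k$. Then the cone $S(P\cup(-Q))\subset\R^\ell$ has dimension at least $k$.
\end{lem}
\begin{proof}
We may assume that $\tau_0\notin P$. The numbers $y_i=\ip{\tau_i}{x}$, $i\in[\ell]$, are coordinates on $\R^\ell$. Consider the cone given by $y_i\le0$ for all $i\in[\ell]$ and $y_i=0$ for all $i\in[\ell]$ with $\tau_i\in Q$. Its dimension is at least $k$. On this cone $\ip{\tau_0}{x}=-\sum y_i\ge0$, so all the inequalities hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Since $\beta$ is non-decreasing, (2) implies (1) by Theorem~\ref{thm:main}.

Suppose that (2) fails. In each of the examples below, Lemma~\ref{lem:simplex} shows that $\dim S(R)\ge k$ for every rainbow sub-selection $R$.

If $N\le 2d-k$, take $\ell=d$, and let the colors be at most $d$ copies of $T$ and at most $d-k$ copies of $-T$. Then $\dim S(\A_J)=0$ for every non-empty $J$, so (1) fails.

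Otherwise, there is $J$ with $\ell=\delta(J)\ge k$ such that $I=[N]\setminus J$ has at most $\beta(\ell)$ elements.
\begin{itemize}
\item If $\ell<d$, put $Y=\{\pm e_{\ell+1},\dots,\pm e_d\}$. Let the colors in $I$ be at most $\ell$ copies of $T\cup Y$ and at most $\ell-k$ copies of $(-T)\cup Y$. Let every color in $J$ be $Y$.
\item If $\ell=d$, let the colors in $I$ be at most $d-1$ copies of $T$ and at most $d-k$ copies of $-T$. Let every color in $J$ be $\{\tau_0\}$.
\end{itemize}
In both cases, $\dim S(\A_{J'})=0$ if $J'$ meets $I$, and $\dim S(\A_{J'})=\ell\le\delta(J')$ if $\emptyset\ne J'\subset J$. Again (1) fails.
\end{proof}

Both bounds in Theorem~\ref{thm:nonhom} are attained. For $k\le\ell\le p\le d$, let $C=\R^\ell\times[0,1]^{p-\ell}\times\{0\}^{d-p}$. Take $\ell$ colors equal to $\{C\cap S(\{\tau\}):\tau\in T\}$, and $\ell-k$ colors defined in the same way by $-T$. Add $p-\ell$ colors, each consisting of one of the pairs of opposite facets of $C$, and any positive number of colors equal to $\{C\}$. By Lemma~\ref{lem:simplex}, every rainbow intersection contains a $k$-dimensional cone. Each of the first $p+\ell-k$ colors has a bounded or empty intersection, so all of them must be deleted in part (2), and what remains is $C$. For $p=\ell$, each of these $2\ell-k$ colors intersects in a point, which settles part (1).

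The last example shows that with $2d-k$ colors, even identical ones, no positive radius can be guaranteed in Theorem~\ref{thm:balls}.

\begin{lem}\label{lem:pyramid}
For every $k\in[d]$ and $\varepsilon>0$, there are $2d-k+1$ halfspaces in $\R^d$ such that any $2d-k$ of them have a $k$-dimensional unit ball in common, while their intersection contains no $k$-dimensional ball of radius greater than $2k\sqrt d\,\varepsilon$.
\end{lem}
\begin{proof}
Write the points of $\R^d$ as $(x,y)\in\R^{d-k+1}\times\R^{k-1}$, and take the halfspaces
\[
y_i\ge0\quad(i\in[k-1]),\qquad \pm x_j\le\varepsilon\Bigl(2k-\sum_i y_i\Bigr)\quad(j\in[d-k+1]).
\]
On their intersection, $|x|\le 2k\sqrt d\,\varepsilon$. Every $k$-dimensional ball has a diameter parallel to the $x$-space, which gives the bound on the radius. If we drop an inequality $y_i\ge0$, the remaining polyhedron contains a $d$-dimensional cone. If we drop an inequality on $x_j$, it contains the product of a half of the $x_j$-axis and the simplex $\{y\ge0,\ \sum y_i\le2k\}$. This simplex contains the unit ball centered at $(1,\dots,1)$, so the product contains a $k$-dimensional unit ball.
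\end{proof}

\section{Nonhomogeneous systems}\label{sec:nonhom}

We now prove Theorem~\ref{thm:nonhom}. Let $F_v$, $v\in V$, be the given sets, and put $C(G)=\bigcap_{v\in G}F_v$. If $I$ is the set of colors that meet $V\setminus G$, then $|I|=\rk(V\setminus G)$ and $C_I\supset C(G)$. So it is enough to find $G$ for which the assertion holds with $C(G)$ and $\rk(V\setminus G)$ in place of $C_I$ and $|I|$.

\begin{proof}[Proof of part (1)]
Apply Lemma~\ref{lem:generic} to the subspaces $W_G=\Lin(C(G)-C(G))$, for all $G$ with $C(G)\neq\emptyset$. For each rainbow set $R$, choose $z_R\in W_R\cap Z$ and a relative interior point $x_R$ of $C(R)$. Take $\varepsilon>0$ such that $x_R\pm\varepsilon z_R\in C(R)$ for all $R$. Then the convex sets
\[
K_v=\{(x,z)\in\R^d\times Z:\ x\pm\varepsilon z\in F_v\}
\]
satisfy the assumption of Lemma~\ref{lem:KM}. For the set $G$ given by that lemma, $\bigcap_{v\in G}K_v$ is non-empty and lies in $C(G)\times(W_G\cap Z)$. Hence $\dim C(G)\ge k$ and $\rk(V\setminus G)\le2\dim C(G)-k$.
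\end{proof}

For part (2), we replace pairs of points by halflines. Given a non-empty convex set $C$, let $\rec C$ be the recession cone of its closure. We use three standard facts \cite[Section~8]{Roc}. The direction of every halfline in $C$ belongs to $\rec C$. The set $C$ contains $x+\rec C$ for every relative interior point $x$. Every limit of points $x_t/t$ with $x_t\in C$ and $t\to\infty$ belongs to $\rec C$.

\begin{proof}[Proof of part (2)]
Apply Lemma~\ref{lem:generic} to the subspaces $L_G=\rec C(G)-\rec C(G)$, for all $G$ with $C(G)\ne\emptyset$. Let $R$ be a rainbow set, and let $c$ be a relative interior point of $C(R)$. Since $\pi(L_R)=\R^k$, there are $u,u',w,w'\in\rec C(R)$ with $\pi(w-u)=q$ and $\pi(w'-u')=\pi(c)$. For $t\ge1$, the vectors $x=c+u'+tu$ and $y=w'+tw$ satisfy $\pi(y-x)=tq$, and $x+sy\in C(R)$ for all $s\ge0$.

Hence there is a constant $\Lambda$ such that, for every $t\ge1$, the convex sets
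\[
K_v^t=\{(x,y):\ \pi(y-x)=tq,\ \ |x|,|y|\le\Lambda t,\ \ x+sy\in F_v\text{ for all }s\ge0\}
\]
satisfy the assumption of Lemma~\ref{lem:KM} in the $(2d-k)$-dimensional space $\{\pi(y-x)=tq\}$. The lemma gives the same set $G$ for infinitely many integers $t$. If $G=\emptyset$, then $N\le2d-k$, and we take $I=[N]$ and $\ell=d$.

Otherwise, choose $(x_t,y_t)\in\bigcap_{v\in G}K_v^t$ for these $t$. Along a subsequence, $x_t/t$ and $y_t/t$ converge to vectors $\bar x,\bar y\in\rec C(G)$ with $\pi(\bar y-\bar x)=q$. Thus $q\in\pi(L_G)$. Consequently, $\ell=\dim L_G\ge k$ and $\pi(L_G)=\R^k$, and $C(G)$ contains an $\ell$-dimensional cone. Finally, $\bigcap_{v\in G}K_v^t$ lies in $\aff C(G)\times L_G$, where $\pi(y-x)=tq$ is a system of $k$ independent equations. Therefore $\rk(V\setminus G)\le\dim C(G)+\ell-k$.
\end{proof}

\end{document}
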